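\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Solitons and multi-round cavitons\\ in a nonlocal Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Localized traveling waves of the Whitham equation with the symbol
$(1-k^2+D^2k^4)^{-1}$ are studied for speeds $0<\lambda<1$, where they are
homoclinic orbits to a saddle-center. Kulagin, Lerman and Malkin bounded the
splitting of its separatrices from above. They conjectured that near the long wave
limit there are countably many bifurcation curves of homoclinic orbits of any
roundness. We determine which orbits occur there. Explicit asymptotic formulas,
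uniform as $\lambda\to1$, are proved for the splitting of both separatrix loops.
For small $D$ they give the complete set of smooth solitons, a sequence of analytic
curves which issue from the limit point. Smooth multi-round solitons do not exist
for any $D$, since every homoclinic orbit has to alternate between the soliton loop
and the caviton loop. Conversely, every finite alternating sequence of loops is
realized arbitrarily close to the limit point, and every sequence of odd length is
realized on infinitely many curves.
\end{abstract}

\section{Introduction}

The nonlocal Whitham equation
\begin{equation}\label{whitham}
V_t+VV_x=\partial_x(R*V),\qquad \widetilde R(k)=\frac1{1-k^2+D^2k^4},
\end{equation}
models nonlinear waves in media with resonant dispersion. Its localized traveling
waves depend on $y=x+\lambda t$ and satisfy
\begin{equation}\label{4ord}
D^2S^{(IV)}+S''+S=V,\qquad S=\lambda V+\tfrac12V^2 .
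\end{equation}
Kulagin, Lerman and Malkin \cite{KLM} reduced (\ref{4ord}) to a reversible
Hamiltonian system, which has a saddle-center when $0<\lambda<1$. At $D=0$ there
are two separatrix loops. One is a smooth soliton. The other crosses the branching
plane of the two-valued function $V(S)$ and is called a caviton.

The long wave limit is described by the parameters $\eps=\sqrt{1-\lambda}$ and
$\kappa=D\eps$. Theorem 1 of \cite{KLM} bounds the splitting of the soliton loop by
$O(e^{-{\rm const}/\kappa})$. On the basis of simulations, the same paper puts
forward the hypothesis that a neighborhood of $(\kappa,\eps)=(0,0)$ contains
countably many bifurcation curves, corresponding to homoclinic orbits of any
roundness. This cannot be obtained by perturbing solitons of the scaled equation at
$\eps=0$. That equation describes traveling waves of the fifth order KdV equation,
and its loop is split for small $\kappa$ \cite{AM}.

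A mechanism producing infinitely many one-round loops of a saddle-center was
proposed by Alfimov, Medvedeva and Pelinovsky \cite{AMP}: two complex singularities
of the limiting loop lie at the same height, and their contributions interfere.
Baldom\'a, Guardia and Pelinovsky \cite{BGP} justified it for a fourth order
equation with a fixed cubic polynomial nonlinearity. For a quasilinear fifth order
KdV model, Tovbis and Pelinovsky \cite{TP} showed that simple zeros of a Stokes
constant generate curves of solitons. Recently Barrio, Gelfreich, L\'azaro and Pacha
\cite{BGLP} derived an oscillating asymptotics of that constant by complex matching.
These results concern other equations and one-round orbits. In (\ref{4ord}) the
nonlinearity is branched, and on the long wave scale the two singularities merge as
$\eps\to0$.

We show here that the hypothesis holds for one-round solitons, fails for smooth
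multi-round solitons, and holds for any number of passages along the soliton loop
once cavitons are admitted. A finite sequence of the two loops is followed by a
homoclinic orbit near the limit point if and only if it alternates
(Theorems \ref{alt}, \ref{multi} and \ref{main}). We also replace the upper bound
for the splitting by the formula
$$
\rho_+=\sqrt{2\pi c}\,D^{3/2}e^{-\pi/(\sigma D)}
\Big[\sin\Big(\frac aD+\frac\pi4\Big)+O(D^{1/2})\Big],
$$
where $a,c,\sigma$ are elementary functions of $\lambda$ and the remainder is
uniform as $\lambda\to1$ (Theorem \ref{sol}). A similar formula without the
exponential factor is proved for the caviton loop (Theorem \ref{cav}).

\section{Traveling waves and their roundness}

Throughout, $D>0$ and $0<\lambda<1$. We use the variables of \cite{KLM},
$$
r=V+\lambda,\quad u_2=S',\quad v_1=-S'-D^2S''',\quad v_2=DS'',
$$
and the time $s$ with $dy=r\,ds$. Put $Z=u_2+v_1+iv_2$ and
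$g=V-S=V(1-\lambda-V/2)$. Then (\ref{4ord}) becomes the smooth system
\begin{equation}\label{sys}
\dot r=u_2=\Re Z-v_1,\qquad \dot v_1=-rg,\qquad \dot Z=-\frac{ir}{D}Z-rg .
\end{equation}
It is reversible with respect to $L:(r,v_1,Z)\mapsto(r,-v_1,-\bar Z)$ and has the
integral
$$
H=\tfrac12\big(|Z|^2-v_1^2+V^2Q(V)\big),\qquad
Q(V)=\lambda(1-\lambda)+(\tfrac23-\lambda)V-\tfrac14V^2 ,
$$
because $(V^2Q)_V=2rg$. The roots of $Q$ are
$V_\pm=\frac43-2\lambda\pm\frac23\sqrt{4-3\lambda}$. From
\begin{equation}\label{Qval}
Q(-\lambda)=\lambda(4-3\lambda)/12,\qquad Q(2(1-\lambda))=(1-\lambda)/3
\end{equation}
we get $V_-<-\lambda$ and $V_+>2(1-\lambda)$.

The point $O=\{V=v_1=Z=0\}$ is a saddle-center. A homoclinic orbit to $O$ is a
{\em soliton} if $r>0$ along it, and a {\em caviton} if it visits $r<0$. The profile
of a caviton is recovered by the jump rule of \cite{KLM}: at $r=0$ the function $S$
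is continuous, while $S'$ and $S'''$ change sign. Cavitons are understood below in
this sense only.

On the level $H=0$ we have
\begin{equation}\label{en}
-2u_2v_1=u_2^2+v_2^2+V^2Q(V).
\end{equation}
Thus $\dot V$ and $v_1$ are nonzero and of opposite signs when $V_-<V<V_+$, $V\ne0$.
The zeros of $v_1$ on this level, other than $O$, form two sets
$$
\Sigma_+=\{H=v_1=0,\ V\ge V_+\},\qquad \Sigma_-=\{H=v_1=0,\ V\le V_-\}.
$$
Since $rg<0$ for $V\ge V_+$ and $rg>0$ for $V\le V_-$, we have
\begin{equation}\label{trans}
\dot v_1>0\ \mbox{ on }\Sigma_+,\qquad \dot v_1<0\ \mbox{ on }\Sigma_- .
\end{equation}
So both sets are cross-sections. On each of them $V^2Q$ is monotone in $V$, and $Z$
is a global coordinate.

A homoclinic orbit runs through some small nonzero values of $V$ in both directions.
Hence it meets $\Sigma_+\cup\Sigma_-$, and it does so finitely many times. The word in
the letters $+,-$ which records these intersections is its {\em itinerary}. The
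length of the word is its {\em roundness}. A passage along the soliton loop gives the
letter $+$, and a passage along the caviton loop gives the letter $-$.

Let $W_\pm$ be the unstable separatrix which leaves $O$ with $\pm V>0$. By (\ref{en})
and (\ref{trans}), the first zero of $v_1$ on $W_\pm$ can only lie in $\Sigma_\pm$.

\begin{theorem}\label{alt}
For all $D>0$ and $0<\lambda<1$, the letters in the itinerary of any homoclinic orbit
to $O$ alternate. The orbit is symmetric if and only if its roundness is odd. It is a
soliton if and only if its itinerary is the single letter $+$.
\end{theorem}

\begin{proof}
At consecutive simple zeros of $v_1$ its derivative has opposite signs, so
(\ref{trans}) gives the alternation. The involution $L$ reverses the itinerary.
Therefore a symmetric orbit has odd roundness. If the roundness is odd, the orbit and
its $L$-image have the same first letter, so they are the same separatrix.

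A soliton avoids $\Sigma_-$, where $r<0$, so its itinerary is $+$. Conversely, let the
itinerary be $+$. On the first half of the orbit $v_1<0$, so $V$ increases whenever
$0<V<V_+$. Hence $V>0$ on this half, and by symmetry on the whole orbit.
\end{proof}

\begin{remark}\rm
Sign arguments on a zero energy level are familiar for fourth order equations, see
\cite{AT}. Theorem \ref{alt} confirms the numerical observation of \cite{KLM} that,
of the two local cases described in \cite{L}, the one with a change of side occurs.
The smooth waves with several humps computed in \cite{KLM} at moderate $D$ are called
multi-round there. By (\ref{en}) all their extrema lie in $V\ge V_+$, so they do not
return towards $O$ between the humps. Near the long wave limit such waves will be
excluded as well.
\end{remark}

Let $Z_\pm$ be the coordinate of the first intersection of $W_\pm$ with $\Sigma_\pm$,
and put
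$$
\rho_\pm(D,\lambda)=\Re Z_\pm .
$$
This is the value of $u_2$ at that point. By transversality $\rho_\pm$ is analytic on
the open set of parameters where the intersection exists. The stable separatrix
$L(W_\pm)$ has the trace $-\bar Z_\pm$, so the splitting is $2\rho_\pm$. An orbit with
the itinerary $\pm$ exists exactly when $\rho_\pm=0$.

\section{Slow system in complex time}

Fix any $\lambda_0\in(0,1)$ and let $\lambda_0\le\lambda<1$. Up to the end of Section
\ref{scav}, the constants $C$ and those implied by $O(\cdot)$ depend on $\lambda_0$
only. We write $f\asymp f_1$ if $C^{-1}f_1\le f\le Cf_1$. Put
\begin{equation}\label{const}
\begin{gathered}
\sigma=\sqrt{\frac{1-\lambda}{\lambda}},\qquad h=\frac\pi\sigma,\qquad
c=\lambda\sqrt{\frac{\lambda(4-3\lambda)}{12}},\\
b=2\arcsin\frac{\sqrt{3\lambda}}2-\frac1\sigma\operatorname{arsinh}\sqrt{3(1-\lambda)},
\qquad a=2\pi-b .
\end{gathered}
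\end{equation}
As a function of $S$,
\begin{equation}\label{n}
g=\sigma^2S+n(S),\qquad n=-\frac{V^2}{2\lambda},\quad n'=-\frac V{\lambda r},\quad
n''=-\frac1{r^3},\quad r^2=\lambda^2+2S .
\end{equation}
Let $S_0(x)$ be the even positive homoclinic solution of the slow equation $S''=g$,
and let $V_0,r_0$ be the corresponding values of $V,r$. Then $S_0'^2=V_0^2Q(V_0)$.
Denote by $\langle x\rangle$ the distance from $x$ to $2ih\mathbb Z$, and introduce
the weights
$$
\ell=\min\{\sigma^{-1},1+\langle x-ih\rangle\},\qquad
m=\frac{e^{-\sigma|\Re x|}}{\ell^2},\qquad
d=\min\{1,\langle x-ih\pm a\rangle\}.
$$

\begin{lemma}\label{slow}
The function $V_0$ is analytic in $\Pi=\{|\Im x|<h\}\cup\{\Re x<-a\}$. It is positive
on the imaginary axis, and $-\lambda<V_0<0$ on the half-line $\Im x=h$, $\Re x<-a$.
In $\Pi$,
$$
|V_0|\asymp m,\qquad |r_0|^2\ge C^{-1}d,\qquad |S_0'|\le Cm/\ell ,
$$
and $|S_0'|\asymp m/\ell$ if $\langle x\rangle\ge1/\sigma$. Near $x_*=-a+ih$,
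\begin{equation}\label{puis}
r_0=\sqrt{2c}\,(x_*-x)^{1/2}+\cdots
\end{equation}
is a power series in $(x_*-x)^{1/2}$ which converges and is bounded uniformly in
$\lambda$ on a disk of fixed radius.
\end{lemma}

\begin{proof}
The inverse function is the Schwarz--Christoffel integral
$$
x(V)=\int_{V_+}^V\frac{(V+\lambda)\,dV}{V\sqrt{Q}}=\frac\theta\sigma+J,\qquad
\theta=\lambda\sigma\int_{V_+}^V\frac{dV}{V\sqrt Q},\quad J=\int_{V_+}^V\frac{dV}{\sqrt Q},
$$
where $\Im V>0$ and $\sqrt Q>0$ on $(V_-,V_+)$. Integration gives
\begin{equation}\label{param}
V=\frac{\lambda\sigma\sin\gamma}{\cosh^2(\theta/2)-\sin^2(\gamma/2)}
=\frac{V_++V_-}2+\frac{V_+-V_-}2\cos\frac J2 .
\end{equation}
Here $\Re\theta<0$, $0<\Im\theta<\pi$, $-2\pi<\Re J<0$, $\Im J>0$, and
$\gamma\in(0,\pi)$ is defined by $\cos\gamma=(3\lambda-2)/\sqrt{4-3\lambda}$. Note that
$\sin(\gamma/2)\asymp\sigma$ and $\cos(\gamma/2)\asymp1$.

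From (\ref{param}) we find $x(-\lambda)=x_*$ and $x(V_-)=-2\pi+ih$. In particular,
\begin{equation}\label{bint}
b=\int_{V_-}^{-\lambda}\frac{(V+\lambda)\,dV}{V\sqrt Q},\qquad C^{-1}\le b<\pi .
\end{equation}
The intervals $(0,V_+)$ and $(V_+,\infty)$ are mapped onto the negative real and the
positive imaginary half-axes. As $V$ decreases from $0$ to $-\infty$, the point $x$
moves from $-\infty+ih$ to $x_*$, returns to $-2\pi+ih$, and then goes vertically to
infinity. Hence $x(V)$ maps the half-plane conformally onto a slit polygon containing
the half-strip $\Re x<0$, $0<\Im x<h$. Reflections extend $V_0$ to $\Pi$, and it
suffices to prove the estimates in this half-strip.

If $|V|\ge1$, then (\ref{param}) gives $|\theta-i\pi|\le C\sigma$ and
$\Im J\ge2\log|V|-C$. Thus $\Im x\ge h+2\log|V|-C$. Consequently $V$ and $J$ are
bounded in the half-strip, and $\theta=\sigma x+O(\sigma)$ there. Using (\ref{param})
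again,
$$
|V|^{-1}\asymp1+\sigma^{-2}|\cosh(\theta/2)|^2\asymp e^{\sigma|\Re x|}\ell^2 .
$$

Near $V=-\lambda$ we have $x_*-x=r^2/(2c)+O(r^3)$, analytically in a disk of fixed
radius. This yields (\ref{puis}) and the bound for $r_0$. In a disk of fixed radius,
$x-x(V_-)$ is a real conformal function of $\sqrt{V-V_-}$ with positive derivative at
zero. So the points $V$ close to $V_-$ are mapped above the line $\Im x=h$, and
$|V-V_-|\asymp1$ in the half-strip. Finally,
$V_+-V=V\sinh^2(\theta/2)/\cos^2(\gamma/2)$, whence
$$
|S_0'|\asymp m^{3/2}|\sinh(\theta/2)| .
$$
This is $O(m/\ell)$, and it is comparable to $m/\ell$ if $|\theta|\ge C^{-1}$. The
last inequality holds for $|x|\ge1/\sigma$, because
$dx/d\theta=r/(\lambda\sigma)=O(1/\sigma)$ near $\theta=0$.
\end{proof}

\section{Separatrices in complex time}

Define $\delta\in(0,1/\sigma)$ and a new time $x$ by
$$
D=\delta/\beta^2,\qquad \beta=\sqrt{1-\delta^2\sigma^2},\qquad x=\beta y .
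$$
As in \cite{TP,BGP}, this factorizes the linear part of the equation:
\begin{equation}\label{fact}
(\partial_x^2-\sigma^2)(1+\delta^2\partial_x^2)S=n(S).
\end{equation}
Put $k=(1+\delta^2\sigma^2)^{-1}$, $P=S_{xx}-\sigma^2S$ and $U=S+k\delta^2P$. Then
(\ref{fact}) is equivalent to
\begin{equation}\label{UP}
U_{xx}-\sigma^2U=kn(S),\qquad \delta^2P_{xx}+P=n(S),\qquad S=U-k\delta^2P .
\end{equation}

To estimate derivatives in the parameter later, we admit, besides positive $\delta$,
small complex $\delta$ with $|\arg\delta|\le|\delta|/20$. For $h/2\le T\le h-|\delta|$
consider the union of parallel rays
$$
\Omega_T=\{iu+t\delta/|\delta|:\ -T<u<T,\ -\infty<t<\ell(iu)\}.
$$
Since $a<2\pi$, it lies in $\Pi$, and $d\ge\min\{1,|\delta|/2\}$ on it. The small
parameter of the next lemma is
$$
\eta=|\delta|/\ell(iT).
$$
All integrals below are taken along the rays. On them the kernel of the operator
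$$
{\cal K}f(x)=\frac1\delta\int_{-\infty}^x\sin\frac{x-t}\delta\,f(t)\,dt,
$$
which inverts $1+\delta^2\partial_x^2$, is bounded by $1/|\delta|$.

\begin{lemma}\label{sep}
There is $\eta_0>0$ such that for $\eta\le\eta_0$ equation (\ref{fact}) has an analytic
solution in $\Omega_T$ with
\begin{equation}\label{appr}
S=S_0+O(\delta^2m^2),\qquad P={\cal K}n(S_0)+O(\eta m^2)=O(m^2).
\end{equation}
It depends analytically on $\delta$, and for real $\delta$ and $x$ it represents $W_+$.
For small real $\delta$, the separatrix $W_-$ is represented by a solution satisfying
(\ref{appr}), with $\eta=\delta$, on the ray $\Im x=h$, $\Re x\le-a-1$.
\end{lemma}

\begin{proof}
On the ray through $iu$ we have
$\ell\asymp\min\{\sigma^{-1},1+h-|u|+|x-iu|\}$. Therefore, if $t$ precedes $x$ on a ray,
then $m(t)\le Cm(x)$, $\ell(x)\le C\ell(t)$, and
\begin{equation}\label{ray}
\int_{-\infty}^x\frac{m}{\sqrt d}\,|d\tau|\le Cm(x)\ell(x),\qquad
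\int_t^x\frac{\ell^2}{m^2}\,|d\tau|\le C\frac{\ell(t)^3}{m(t)^2}.
\end{equation}
Here we used that $d^{-1/2}$ is uniformly integrable over the set $d<1$, on which
$m\asymp\ell\asymp1$.

The operator $\partial_x^2-\sigma^2-n'(S_0)$ is inverted by
${\cal G}f=\int_{-\infty}^x\Gamma(x,t)f(t)\,dt$, where $\Gamma$ is its Cauchy function.
Away from the zero of $S_0'$ it equals $S_0'(x)S_0'(t)\int_t^xS_0'^{-2}d\tau$.
Lemma \ref{slow} and (\ref{ray}) give
$$
|\Gamma(x,t)|+\ell(x)|\Gamma_x(x,t)|\le C\,\frac{m(x)}{\ell(x)}\,\frac{\ell(t)^2}{m(t)}
$$
as long as the ray has not entered the disk $|x|<1/\sigma$. If it enters this disk, the
rest of the ray has length $O(1/\sigma)$. On that part $\ell\asymp1/\sigma$,
$m\asymp\sigma^2$ and $n'(S_0)=O(\sigma^2)$, so Gronwall's inequality extends the bound
to the whole ray. It follows that
\begin{equation}\label{ops}
|f|\le\frac{m^2}{\ell^2\sqrt d}\quad\Longrightarrow\quad
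|{\cal G}f|\le Cm^2,\qquad |{\cal K}f|\le\frac{Cm^2}{|\delta|\ell}.
\end{equation}
Moreover, integration by parts gives
\begin{equation}\label{parts}
{\cal K}n(S_0)=n(S_0)-\int_{-\infty}^x\cos\frac{x-t}\delta\,N(t)\,dt,\qquad
N=\frac{d}{dt}n(S_0(t)).
\end{equation}
Since $|N|\le Cm^2/(\ell\sqrt d)$, we get $|{\cal K}n(S_0)|\le Cm^2$.

Put $U=S_0+\delta^2\psi$, so that $S=S_0+\delta^2(\psi-kP)$. System (\ref{UP}) follows from
\begin{equation}\label{fix}
\begin{aligned}
P&={\cal K}n(S_0)+{\cal K}E_1,\\
\psi&=-k{\cal G}[\sigma^2n(S_0)+n'(S_0)P]+{\cal G}[\delta^{-2}E_2-k\sigma^2E_1],
\end{aligned}
\end{equation}
where $E_1=n(S)-n(S_0)$ and $E_2=E_1-n'(S_0)(S-S_0)$. We work with analytic functions in
$\Omega_T$ and the norm $\sup|f|/m^2$. In $\Omega_T$,
$$
m+\sigma^2\le2\ell^{-2},\qquad |\delta|/\ell\le C\eta,\qquad |\delta|^2m\le C\eta d .
$$
On a ball of fixed radius $M$ this gives $|S-S_0|\le CM\eta\,md$. For small $\eta$ the
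branch $r=r_0\sqrt{1+2(S-S_0)/r_0^2}$ is thus well defined. By (\ref{n}), for all such
$S$ we have $|n'|\le Cm/\sqrt d$ and $|n''|\le Cd^{-3/2}$. Hence
$$
|E_1|\le CM|\delta|^2\frac{m^2}{\ell^2\sqrt d},\qquad
|\delta^{-2}E_2|\le CM^2\eta\,\frac{m^2}{\ell^2\sqrt d},
$$
with the corresponding Lipschitz estimates. By (\ref{ops}), the last terms in both lines
of (\ref{fix}) have norms and Lipschitz constants at most $C(1+M)^2\eta$. The other terms
are bounded, and $P\mapsto{\cal G}[n'(S_0)P]$ is a bounded operator. Substitute the first
line for $P$ in this linear term. For $M$ large and then $\eta_0$ small, we obtain a
contraction of the ball, which proves (\ref{appr}).

At the left end $S=Ae^{\sigma x}+O(e^{2\sigma x})$, where $A>0$ does not depend on
$\delta$. So $S$ is the usual parametrization of the strong unstable curve by a power
series in $Ae^{\sigma x}$. This series and its continuation along paths are analytic in
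$\delta$. Finally, the same contraction works for real functions on the single ray
$\Im x=h$, $\Re x\le-a-1$. There $d=1$ and $V_0<0$, so the solution is $W_-$.
\end{proof}

\section{Solitons}

We now measure the splitting at the top of the strip, where it is not exponentially
small, and relate it to $\rho_+$ along a vertical segment. Continuation to complex time
is the standard tool in such problems \cite{AM,BGP}. In our case the singularity
(\ref{puis}) is so weak that no inner equation is needed, and the coefficient can be
computed explicitly.

\begin{theorem}\label{sol}
There are $\kappa_0,D_0,j_0>0$, depending only on $\lambda_0$, such that the following
holds for $\lambda_0\le\lambda<1$.
\begin{enumerate}
\item If $D\sigma\le\kappa_0$, then $\rho_+$ is defined and
$|\rho_+|\le CD^{-3}e^{-\pi/(\sigma D)}$. The profile of any soliton has exactly one
critical point.
\item If $D\le D_0$, then
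\begin{equation}\label{rhoplus}
\rho_+=\sqrt{2\pi c}\,D^{3/2}e^{-\pi/(\sigma D)}
\Big[\sin\Big(\frac aD+\frac\pi4\Big)+O(D^{1/2})\Big].
\end{equation}
\item For each integer $j\ge j_0$ there is an analytic function $D_j(\lambda)$ on
$[\lambda_0,1)$ with
\begin{equation}\label{quant}
\frac{a(\lambda)}{D_j(\lambda)}=\pi\Big(j-\frac14\Big)+O(j^{-1/2}),
\end{equation}
on whose graph $\rho_+=0$ and $\partial_D\rho_+\ne0$. For $D\le D_0$ a soliton exists if
and only if $D=D_j(\lambda)$ for some $j\ge j_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em The turning point.} For $T=h/2$ we have $\eta\asymp|\delta|\sigma$, so Lemma
\ref{sep} applies when $D\sigma$ is small. In the disk $|x|<1/(2\sigma)$, both $S$ and
$S+D^2S_{yy}$ differ from $S_0$ by $O(\delta^2\sigma^4)$. Also $-S_0''(0)\asymp\sigma^4$
by (\ref{Qval}). By Cauchy's estimates and Rouch\'e's theorem, $v_1=-(S+D^2S_{yy})_y$
has a unique zero $x_0$ in a disk $|x|<C^{-1}/\sigma$. It is analytic in $\delta$, and
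$$
x_0=O(\delta^2\sigma).
$$
For real $\delta$ and $x\le x_0$, the inequality $V\ge V_+$ means $S\ge S_0(0)$. By
(\ref{appr}) it is possible only for $|x|\le C\delta$, and there $S_{xx}<0$. Hence $x_0$
is the first intersection of $W_+$ with $\Sigma_+$. If $\rho_+=0$, then (\ref{en}) and
this concavity show that $x_0$ is the only critical point of the soliton.

{\em The vertical segment.} Let $\delta$ be real, and let $T$ be any height for which
$\eta$ is small. For $0\le\beta\tau<T$ put $\Psi(\tau)=2\Im S(x_0+i\beta\tau)$. The
imaginary part of (\ref{4ord}) gives
$$
D^2\Psi^{(IV)}-\Psi''=B\Psi,\qquad \Psi(0)=\Psi''(0)=0,\quad
\Psi'(0)=D^2\Psi'''(0)=2\rho_+ ,
$$
where $B$ is the mean of $\sigma^2+n'$ over the segment from $\bar S$ to $S$. This
segment lies within $O(\eta m)$ of the positive number $S_0(i\beta\tau)$. Therefore
$|B|\le C(\sigma^2+m)$ and $D\int|B|\,d\tau\le C\eta$. The initial value problem is
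equivalent to
$$
\Psi(\tau)=2\rho_+D\sinh\frac\tau D+
\int_0^\tau\Big[D\sinh\frac{\tau-t}D-(\tau-t)\Big]B\Psi\,dt .
$$
The kernel lies between $0$ and $De^{(\tau-t)/D}$. Gronwall's inequality gives
$|\Psi|\le C|\rho_+|De^{\tau/D}$. Inserting this in the equation and in its second
derivative, we find that both $\Psi$ and $D^2\Psi''$ have the form
\begin{equation}\label{vert}
\rho_+De^{\tau/D}\big[1-e^{-2\tau/D}+O(\eta)\big].
\end{equation}

Take $T=h-M\delta$ with a large fixed $M$, and then take $D\sigma$ small. Since
$\eta\le\max\{\delta\sigma,1/M\}$, formula (\ref{vert}) applies. At $\beta\tau=h-2M\delta$
we have $\tau/D=h/D+O(1)$ and $\ell\ge\delta$. As $S_0$ is real on the imaginary axis,
$$
|\Psi|\le C\delta^2m^2+C|x_0|m/\ell\le C\delta^{-2}.
$$
This completes the proof of the first assertion.

{\em The contribution of the singularity.} Now let $\delta$ be small, possibly complex,
and take $T=h-|\delta|$. Then $\eta\asymp|\delta|$. The points
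$x_\pm=x_0\pm i(h-2\delta)$ belong to $\Omega_T$, and
$$
\Theta(\delta)=S_{xx}(x_+)-S_{xx}(x_-)
$$
is analytic in $\delta$. The function $S_0$ is even and $x_++x_-=O(\delta^2)$. So
(\ref{appr}) and (\ref{parts}) give
$$
\Theta=I(x_+)-I(x_-)+O(\delta),\qquad
I(x)=-\int_{-\infty}^x\cos\frac{x-t}\delta\,N(t)\,dt .
$$
The ray which leads to $x_+$ passes below $x_*$, at a distance comparable to $|\delta|$.
Since $n=-\lambda/2+r-r^2/(2\lambda)$, formula (\ref{puis}) yields
$$
N(t)=-\sqrt{c/2}\,(x_*-t)^{-1/2}+N_1(t).
$$
Here $N_1'=O(|x_*-t|^{-1/2})$ near $x_*$, and $N_1'=O(m^2+|x_*-t|^{-3/2})$ on the rest
of the ray. Thus $N_1$ vanishes at infinity and has uniformly bounded variation. After
an integration by parts, it contributes $O(\delta)$ to $I(x_+)$.

In the remaining term we extend the integration to the whole line. This also costs
$O(\delta)$, by an integration by parts, since $|x_+-x_*|>1$. Put $t=x_*+\delta\xi$.
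Along a horizontal line below zero,
$$
\int e^{i\xi}(-\xi)^{-1/2}d\xi=2\sqrt\pi\,e^{-i\pi/4},\qquad
\int e^{-i\xi}(-\xi)^{-1/2}d\xi=0 .
$$
As $x_+-x_*=a-2i\delta+O(\delta^2)$, we obtain the upper sign in
$$
I(x_\pm)=e^{-2}\sqrt{\pi c\delta/2}\;e^{\mp i(a/\delta+\pi/4)}+O(\delta).
$$
The lower sign follows in the same way from the singularity $\bar x_*$. Therefore
\begin{equation}\label{theta}
\frac{ie^2\,\Theta}{\sqrt{2\pi c\delta}}=\sin\Big(\frac a\delta+\frac\pi4\Big)+O(\delta^{1/2}).
\end{equation}

For real $\delta$ we have $i\Theta=\beta^{-2}\Psi''(\tau)$ at $\beta\tau=h-2\delta$. At
this point $\tau/D=h/D-2+O(D)$, so (\ref{vert}) gives
\begin{equation}\label{link}
ie^2\Theta=\rho_+D^{-1}e^{h/D}(1+O(D)).
\end{equation}
Together with $1/D=1/\delta-\delta\sigma^2$, this proves (\ref{rhoplus}).

{\em The zeros.} Estimate (\ref{theta}) holds for $\omega=1/\delta$ in a half-strip
$\Re\omega>C$, $|\Im\omega|<1/30$. By Cauchy's estimate it can be differentiated in
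$\omega$ on the real axis, with the same order of the remainder. So the large real zeros
of $\Theta$ are simple, and there is exactly one for each large $j$, with
$a\omega=\pi(j-1/4)+O(j^{-1/2})$. By (\ref{link}) these are the zeros of $\rho_+$, and
they are simple for $\rho_+$ too. The implicit function theorem shows that they are
analytic in $\lambda$. By Theorem \ref{alt} there are no other solitons.
\end{proof}

\section{Cavitons}\label{scav}

The separatrix $W_-$ meets the branching plane in real time. Its splitting is therefore
only algebraically small and can be found by the method of stationary phase. Put
$Y=Z-iDg$. Since $dg/dr=1-r$, system (\ref{sys}) becomes
\begin{equation}\label{sysY}
\dot r=\Re Y-v_1,\qquad \dot v_1=-rg,\qquad \dot Y=-\frac{ir}DY-iD(1-r)\dot r .
\end{equation}
The slow system consists of the first two equations with $Y=0$.

\begin{theorem}\label{cav}
For small $D$, uniformly in $\lambda_0\le\lambda<1$, the separatrices $W_\pm$ reach
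$\Sigma_\pm$, and $Y=O(D^{3/2})$ on them up to this moment. Moreover,
\begin{equation}\label{rhominus}
\rho_-=\sqrt{2\pi c}\,D^{3/2}\Big[\cos\Big(\frac bD+\frac\pi4\Big)+O(D^{1/4})\Big].
\end{equation}
In particular, for each $\lambda$ and each large $j$ a one-round caviton exists at some
$D$ with $b/D=\pi(j+1/4)+O(j^{-1/4})$.
\end{theorem}

\begin{proof}
Consider the real half-line $x\le x_0$ and the ray $\Im x=h$, $\Re x\le-a-1$. On both,
Lemma \ref{sep} gives $S_{xx}=O(m/\ell^2)$, hence $S_x=O(m/\ell)$ and
$|g_y|+|g_{yy}|\le Cm$. Integrating by parts in
$$
Y=-iD\int_{-\infty}^ye^{-i(y-t)/D}g_y(t)\,dt,
$$
we get $Y=O(D^2)$. This proves the assertion for $W_+$.

For $W_-$ let $s=0$ correspond to $x=ih-a-1$. At this point $V^2Q\asymp1$, $r\asymp1$
and $Z=O(D)$. By (\ref{appr}) and $H=0$, the pair $(r,v_1)$ is within $O(D^2)$ of the
corresponding point of the slow caviton loop. The slow solution from that point crosses
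$r=0$ once, at a time $s_c$ where $v_1=c$. It then reaches $v_1=0$ transversally in a
bounded time. We work on a slightly longer interval.

The last equation of (\ref{sysY}) is a rotation with a forcing $O(D)$. Gronwall's
inequality shows that $Y=O(D)$ and that $(r,v_1)$ is within $O(D)$ of the slow solution.
With $y(s)=\int_0^sr\,ds$ we obtain
\begin{equation}\label{Yint}
Y(s)=iDe^{-iy(s)/D}\int_0^se^{iy/D}(1-r)v_1\,ds+O(D^2).
\end{equation}
The amplitude $(1-r)v_1$ and the function $\dot y=r$ are bounded in $C^1$, and $r$ has
a single, uniformly simple zero. By integration by parts, the part of the integral
outside the $\tau$-neighborhood of this zero is $O(D/\tau)$. The choice $\tau=D^{1/2}$
gives $Y=O(D^{3/2})$. Consequently $r$, $v_1$, $y$ and the time $s_1$ of arrival at
$\Sigma_-$ are all within $O(D^{3/2})$ of their slow values.

Compare the integral in (\ref{Yint}) at $s=s_1$ with the same integral for the slow
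solution. Outside $|s-s_c|\le D^{1/4}$ both are $O(D^{3/4})$. Inside this interval the
integrands differ by $O(D^{1/2})$. So the two integrals differ by $O(D^{3/4})$. For the
slow solution $\ddot y(s_c)=-c$, and the stationary phase formula gives the value
$$
\sqrt{2\pi cD}\;e^{iy(s_c)/D-i\pi/4}+O(D).
$$
By (\ref{bint}), the slow value of $y$ decreases by $b$ from $s_c$ to the turning point.
Hence $Y(s_1)=\sqrt{2\pi c}\,D^{3/2}e^{i(b/D+\pi/4)}+O(D^{7/4})$. The real part of this
number is $\rho_-$.
\end{proof}

\section{Multi-round homoclinic loops of saddle-center}

Cascades of multi-round orbits near a loop of a saddle-center were found by Mielke,
Holmes and O'Reilly \cite{MHR}. Their source is the logarithmic twist of the local map
\cite{L}; see also \cite{GR} for double loops and \cite{LT} for heteroclinic
connections. By Theorem \ref{alt}, one loop is not enough in our system. We shall find
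parameters where both loops exist, and use the strength of the twist to realize all
admissible itineraries there.

Fix a nondegenerate compact interval $\Lambda\subset(0,1)$. Constants may now depend on
$\Lambda$. The function $b$ is analytic and not constant, since its limits at $\lambda=0$
and $\lambda=1$ are $0$ and $2\pi/3-\sqrt3$. By (\ref{quant}),
$$
\frac b{D_j}=\frac{b}{2\pi-b}\,\pi\Big(j-\frac14\Big)+O(j^{-1/2}),
$$
and the oscillation of this function on $\Lambda$ tends to infinity with $j$. By
(\ref{rhominus}), for every large $j$ the analytic function $\rho_-(D_j(\lambda),\lambda)$
changes sign at some interior point $\lambda_*$ of $\Lambda$. At
$\mu_*=(D_j(\lambda_*),\lambda_*)$ a soliton and a one-round caviton coexist.

\begin{theorem}\label{multi}
Let $j$ be large enough, depending on $\Lambda$ only. For every finite alternating word
$w$, every neighborhood of $\mu_*$ contains parameters $\mu=(D,\lambda)$ at which there
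is a homoclinic orbit with the itinerary $w$. If the length of $w$ is odd, the set of
these parameters contains an analytic arc.
\end{theorem}

\subsection{Passage between the cross-sections}

We use the normal form of Moser and R\"ussmann \cite{Moser,Rus}, with parameters as in
\cite{MHR}. Near a saddle-center of an analytic family of Hamiltonian systems there are
analytic coordinates $(x_1,y_1,z)\in\mathbb R^2\times\mathbb C$, depending smoothly on
the parameters, in which $H$ is a function of $x_1y_1$ and $|z|^2$. The flow is a
hyperbolic rotation of $(x_1,y_1)$ and a rotation of $z$, with rates depending on these
two integrals. We scale $z$ so that $H=|z|^2/2+O(|z|^4)$ at $x_1=y_1=0$.

On $H=0$ take the entrance and exit disks on which $|x_1|$ or $|y_1|$ is a small
constant, with the coordinate $z$. On this level $|x_1y_1|$ is asymptotically
proportional to $|z|^2$. So the local map has the form
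\begin{equation}\label{twist}
z\mapsto ze^{i\vartheta},\qquad
\vartheta=\pm K(\mu)\log|z|+\vartheta_0(\mu)+O(|z|^2\log|z|).
\end{equation}
Here $K=2/(\delta\sigma)$ is twice the ratio of the moduli of the imaginary and the real
eigenvalues. It tends to infinity with $j$.

\begin{lemma}\label{iso}
At $\mu_*$ consider the flow maps along the two loops, from the exit disks to
$\Sigma_\pm$ and from $\Sigma_\pm$ to the entrance disks, in the coordinates $z$ and $Z$.
Their differentials on the loops change the length of every vector by a factor $1+o(1)$
as $j\to\infty$.
\end{lemma}

\begin{proof}
In the time $y$ and the variables $X=(S,v_1,Z)$, the variational equation along $W_\pm$
is $\hat X'=(A+A_1(y))\hat X$. Here $A$ is the linearization at $O$, and
$|A_1|\le Ce^{\sigma\beta y}$ on a left half-line, by Lemma \ref{sep}. The hyperbolic
eigenvectors of $A$ are $(1,\mp\sigma,0)+O(D)$, and on the center plane
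$|S|+|v_1|=O(D)|Z|$. Hence the spectral projections $\pi_u,\pi_s,\pi_c$ are bounded
uniformly in $D$. On the center plane the quadratic part of $H$ is conserved, and
$|z|=|Z|(1+O(D^2))$.

Let $\alpha>0$ be small, and let $X_c(y)$ be a solution of $X'=AX$ in the center plane.
For a sufficiently negative $y_*$, independent of $D$, the equation
$$
\hat X=X_c+\int_{-\infty}^ye^{A(y-t)}(\pi_c+\pi_s)A_1\hat X\,dt
-\int_y^{y_*}e^{A(y-t)}\pi_uA_1\hat X\,dt
$$
is solved by contraction on $y\le y_*$. Its solution satisfies
$|\hat X-X_c|\le\alpha\sup|X_c|$, and $\hat X-X_c\to0$ as $y\to-\infty$. Being bounded,
$\hat X$ is tangent to $H=0$. In the normal form $|\hat z|$ is constant along the
separatrix. So $\hat X$ defines a tangent vector to the exit disk whose length is the
value of $|z|$ on $X_c$. Every tangent vector arises in this way. Normalize this length
to one. Then $|\hat Y(y_*)|=1+O(\alpha)+O(D)$.

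The remaining passage to $\Sigma_\pm$ takes a time bounded in terms of $\alpha$. Since
$Y=O(D^{3/2})$, linearization of (\ref{sysY}) gives
$$
\frac{d\hat Y}{ds}=-\frac{ir}D\hat Y+O(D^{1/2})\big(|\hat r|+|\hat v_1|+|\hat Y|\big),
$$
while the equations for $\hat r,\hat v_1$ have bounded coefficients. Thus all components
stay bounded, and $|\hat Y|$ changes by at most $C(\alpha)D^{1/2}$. The projection on
$\Sigma_\pm$ along the flow causes a change of the same order, because
$\dot Y=O(D^{1/2})$. Finally, $\hat Z=\hat Y+O(D)\hat r$. Letting first $D\to0$ and then
$\alpha\to0$ proves the assertion for the exit disks. It follows for the entrance disks
by reversibility, since $L$ preserves $H$ and is an isometry of $\Sigma_\pm$.
\end{proof}

Fix $j$ so large that the factors in Lemma \ref{iso} differ from one by less than
$1/300$, and $K_*=K(\mu_*)>200$. Put $\chi=D-D_j(\lambda)$ and $\xi=\lambda-\lambda_*$.
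Let $\nu$ be the order of the zero of $\rho_-$ on the curve $\chi=0$; it is odd. By
Taylor's formula and Theorem \ref{sol}, there are constants $c_1,c_2\ne0$ and $c_3$ with
$$
2\rho_\pm=p_\pm+o(|p|),\qquad p_+=c_1\chi,\quad p_-=c_2\xi^\nu+c_3\chi .
$$
The map $\mu\mapsto p=(p_+,p_-)$ is a local homeomorphism, and
$|\mu-\mu_*|=O(|p|^{1/\nu})$. For small $t>0$ introduce a rectangle of parameters and a
half-annulus,
$$
{\cal R}=\{\mu:\ 0.79t\le p_\pm\le1.26t\},\qquad
{\cal A}=\{\zeta:\ \Im\zeta\ge0,\ 0.8t\le|\zeta|\le1.25t\}.
$$
We take $t$ so small that $|2\rho_\pm-p_\pm|<0.01t$ on $\cal R$.

Let $\mu\in\cal R$ and $\zeta\in\cal A$. The orbit through the point $-\bar Z_\pm+\zeta$
of $\Sigma_\pm$ passes near $O$. By (\ref{trans}) it leaves along $W_\mp$, and it meets
$\Sigma_\mp$ at a point $Z_\mp+F_\pm(\zeta,\mu)$. Since $(K(\mu)-K_*)\log t\to0$,
formula (\ref{twist}) gives, as $t\to0$,
$$
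F_\pm=M_2\big(e^{i\vartheta}M_1\zeta\big)+o(t),\qquad
\vartheta=\pm K_*\log|M_1\zeta|+\vartheta_0(\mu_*),
$$
where $M_1,M_2$ are the differentials from Lemma \ref{iso} and the sign in $\vartheta$ is
that of (\ref{twist}). For small $t$ it follows that
\begin{equation}\label{mod}
0.99|\zeta|\le|F_\pm|\le1.01|\zeta| .
\end{equation}
Let $\Phi_\pm$ be a continuous argument of $F_\pm$ on ${\cal A}\times\cal R$. Up to a
sign and an additive constant, it differs from $K_*\log|\zeta|$ by at most
$K_*/200+2\pi$. Since $K_*(\log1.2-0.01)>8\pi$, we arrive at the following property.
\begin{itemize}
\item[$(*)$] If $|\zeta|$ changes by a factor of at least $1.2$ on a connected subset of
${\cal A}\times\cal R$, then the values of $\Phi_\pm$ on this subset cover an interval of
length $4\pi$.
\end{itemize}

\subsection{Proof of Theorem \ref{multi}}

The argument is of the type known as stretching along paths \cite{PZ}. We shall use the
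classical crossing lemma of plane topology: if a compact subset of a rectangle meets
every path joining two opposite sides, then it contains a continuum joining the other
two sides.

Let $w=w_1\ldots w_l$ be an alternating word. If $l=1$, the assertion holds because the
analytic function $\rho_{w_1}$ takes both signs in every neighborhood of $\mu_*$. Let
$l\ge2$. Write $e_q=2\rho_{w_q}$ and $F_q=F_{w_q}$. Represent the $q$-th intersection of
$W_{w_1}$ with the cross-sections as $-\bar Z_{w_q}+\zeta_q$. As long as
$\zeta_q\in\cal A$, we have
$$
\zeta_1=e_1,\qquad \zeta_{q+1}=e_{q+1}+F_q(\zeta_q,\mu),
$$
and the value of $u_2$ at the intersection number $q+1$ is
$$
f_{q+1}(\mu)=\tfrac12e_{q+1}+\Re F_q(\zeta_q,\mu).
$$
Let ${\cal R}_q$ be the compact set of those $\mu\in\cal R$ for which
$\zeta_1,\dots,\zeta_q\in\cal A$. On it both $e_{q+1}$ and $|F_q|$ lie in
$[0.78t,1.27t]$.

Call a path in $\cal R$ {\em transversal} if it joins the sides $p_{w_1}=0.79t$ and
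$p_{w_1}=1.26t$. We claim that for each $q$ every transversal path has a subpath in
${\cal R}_q$ along which $|\zeta_q|$ takes both values $0.8t$ and $1.25t$.

For $q=1$ this is clear. Assume it for $q$. By $(*)$ there is a smaller subpath on which
the argument of $F_q$ stays in $[0,\pi]$ modulo $2\pi$ and goes from one end of this
interval to the other. On it $\Im\zeta_{q+1}\ge0$. At one end $|\zeta_{q+1}|\ge1.56t$,
and at the other end $|\zeta_{q+1}|\le0.49t$. A further subpath has the required property
for $q+1$, and the claim follows.

{\em Odd length, $l=2q+1$.} At the two ends just considered, $f_{q+1}>0$ and
$f_{q+1}\le0.635t-0.78t<0$, respectively. So the compact set
$\{\mu\in{\cal R}_q:\ f_{q+1}=0\}$ meets every transversal path. By the crossing lemma it
contains a nondegenerate continuum. The function $f_{q+1}$ is real analytic in
$(D,\lambda)$ near ${\cal R}_q$, so its zero set contains an analytic arc. On this arc
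the intersection number $q+1$ is a fixed point of $L$. Hence $W_{w_1}$ is a symmetric
homoclinic orbit with exactly $2q+1$ intersections.

{\em Even length, $l=q+1$.} Now $w_l\ne w_1$. Restrict the rectangle by
$0.85t\le p_{w_l}\le1.15t$, so that $0.84t<e_l<1.16t$. By the claim and (\ref{mod}), the
compact set $\{\mu\in{\cal R}_q:\ |F_q|=e_l\}$ meets every transversal path of the smaller
rectangle. So it contains a continuum joining the sides $p_{w_l}=0.85t$ and
$p_{w_l}=1.15t$. Along this continuum $|F_q|$ goes from less than $0.86t$ to more than
$1.14t$. By (\ref{mod}), $|\zeta_q|$ changes by a factor greater than $1.2$. By $(*)$, at
some point the argument of $F_q$ equals $\pi$ modulo $2\pi$. There $F_q=-e_l$, that is,
$\zeta_l=0$. The orbit lands on the stable separatrix at its $l$-th intersection, so its
itinerary is $w$.

The rectangle $\cal R$ shrinks to $\mu_*$ as $t\to0$, which completes the proof.
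\hfill$\Box$

\section{Small positive $1-\lambda$: the hypothesis}

We return to the scaling of \cite{KLM},
$$
\lambda=1-\eps^2,\qquad D=\kappa/\eps,\qquad S(y)=\eps^2X(\eps y).
$$
In these variables $D\sigma=\kappa/\sqrt{1-\eps^2}$ and $a=4\pi/3+\sqrt3+O(\eps^2)$. The
splitting of the soliton loop, measured by $X'$, is $2\rho_+/\eps^3$.

\begin{theorem}\label{main}
Let ${\cal N}=\{0<\kappa<\eps_0,\ 0<\eps<\eps_0\}$, where $\eps_0$ is any sufficiently
small positive number.
\begin{enumerate}
\item Solitons exist on countably many analytic curves which end at $(\kappa,\eps)=(0,0)$:
$$
\kappa=\eps D_j(1-\eps^2)=\eps\left[\frac{4\pi/3+\sqrt3+O(\eps^2)}{\pi(j-1/4)}
+O(j^{-5/2})\right],\qquad j\ge j_0 .
$$
In the part $\kappa\le D_0\eps$ of $\cal N$ there are no other solitons.
\item In the whole of $\cal N$ every soliton is one-round and has one hump. The splitting
of the soliton loop is $O\big(\kappa^{-3}\exp[-\pi\sqrt{1-\eps^2}/\kappa]\big)$.
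\item For a finite word $w$, let ${\cal B}_w\subset\cal N$ be the set of parameters at
which a homoclinic orbit with the itinerary $w$ exists. This set is nonempty if and only
if $w$ alternates, and then it has infinitely many connected components. If, in addition,
the length of $w$ is odd, infinitely many of these components contain analytic arcs.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions follow from Theorems \ref{alt} and \ref{sol} with
$\lambda_0=1/2$. Theorem \ref{alt} also shows that ${\cal B}_w$ is empty unless $w$
alternates.

Let $w$ alternate, and apply Theorem \ref{multi} with $\Lambda\subset(1-\eps_0^2,1)$. For
large $j$ the points $\mu_*$ lie in $\cal N$. So ${\cal B}_w$ contains points, and for
odd length arcs, with arbitrarily small $D$. It remains to show that $D$ is bounded away
from zero on each component.

On ${\cal B}_w$ the function $\rho_{w_1}$ is identically zero if $w$ has one letter, and
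has no zeros otherwise. Thus its sign is constant on each component. By (\ref{rhoplus})
and (\ref{rhominus}), for large integers $q$ the sign of $\rho_+$ is $(-1)^q$ where
$a/D=\pi(q+1/4)$, and the sign of $\rho_-$ is $(-1)^q$ where $b/D=\pi(q-1/4)$. On a
connected set with $\inf D=0$, the functions $a/D$ and $b/D$ take all large values. So
$\rho_{w_1}$ would take both signs there, which is impossible.
\end{proof}

In particular, for every $q\ge1$ the word $+-+\cdots-+$ with $q$ letters $+$ gives
infinitely many bifurcation curves of symmetric waves that pass $q$ times along the
soliton loop. For $q\ge2$ these waves are cavitons, and no smooth wave makes $q$ such
passages.

\section{Conclusion}

We have found all itineraries of homoclinic orbits to the saddle-center which occur near
the long wave limit of the nonlocal Whitham equation (\ref{whitham}). The energy integral
forces the soliton and caviton loops to alternate, and there is no other restriction. So
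the curves conjectured in \cite{KLM} exist for any number of soliton rounds, but only the
one-round waves are smooth. The splitting of both loops has been computed explicitly and
uniformly up to $\lambda=1$, which shows that the soliton curves reach the limit point.

Two questions are not settled here. The list of solitons is complete only for $D\le D_0$.
In the rest of the neighborhood we have the upper bound for the splitting and the one-hump
property. Orbits with an even total number of loops are nonsymmetric and are defined by two
conditions. We proved that they exist for infinitely many parameter values. These values
are expected to be isolated, but this has not been proved.

\begin{thebibliography}{99}

\bibitem{AMP} G.L. Alfimov, E.V. Medvedeva, D.E. Pelinovsky, Wave systems with an infinite
number of localized traveling waves, Phys. Rev. Lett. 112 (2014), 054103; arXiv:1309.0183.

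\bibitem{AM} C.J. Amick, J.B. McLeod, A singular perturbation problem in water waves,
Stab. Appl. Anal. Contin. Media 1 (1991), 127--148.

\bibitem{AT} C.J. Amick, J.F. Toland, Homoclinic orbits in the dynamic phase-space analogy
of an elastic strut, European J. Appl. Math. 3 (1992), 97--114.

\bibitem{BGP} I. Baldom\'a, M. Guardia, D.E. Pelinovsky, On a countable sequence of
homoclinic orbits arising near a saddle-center point, arXiv:2412.01563.

\bibitem{BGLP} R. Barrio, V. Gelfreich, J.T. L\'azaro, J.R. Pacha, Singularly embedded
solitons and Stokes phenomenon in the fifth order KdV equation, arXiv:2611.18102.

\bibitem{GR} C. Grotta Ragazzo, On the stability of double homoclinic loops,
Comm. Math. Phys. 184 (1997), 251--272.

\bibitem{KLM} N. Kulagin, L. Lerman, A. Malkin, Solitons and cavitons in a nonlocal
Whitham equation, arXiv:2006.03958.

\bibitem{L} L.M. Lerman, Hamiltonian systems with loops of a separatrix of a
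saddle-center, Selecta Math. Soviet. 10 (1991), 297--306.

\bibitem{LT} L.M. Lerman, K.N. Trifonov, Saddle-center and periodic orbit: dynamics near
symmetric heteroclinic connection, arXiv:2011.03301.

\bibitem{MHR} A. Mielke, P. Holmes, O. O'Reilly, Cascades of homoclinic orbits to, and
chaos near, a Hamiltonian saddle-center, J. Dynam. Differential Equations 4 (1992), 95--126.

\bibitem{Moser} J. Moser, On the generalization of a theorem of A. Liapounoff,
Comm. Pure Appl. Math. 11 (1958), 257--271.

\bibitem{PZ} D. Papini, F. Zanolin, On the periodic boundary value problem and
chaotic-like dynamics for nonlinear Hill's equations, Adv. Nonlinear Stud. 4 (2004), 71--91.

\bibitem{Rus} H. R\"ussmann, \"Uber das Verhalten analytischer Hamiltonscher
Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung,
Math. Ann. 154 (1964), 285--300.

\bibitem{TP} A. Tovbis, D. Pelinovsky, Exact conditions for existence of homoclinic orbits
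in the fifth-order KdV model, Nonlinearity 19 (2006), 2277--2312.

\end{thebibliography}

\end{document}
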